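\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{Elimination trees and graph associahedra: reciprocity and hardness of counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In arXiv:1806.08546 Aval, Karaboghossian and Tanasa expand the basic invariant of a hypergraph in nested power sums and deduce a reciprocity theorem. With these two tools we determine the complexity of counting the elimination trees of a graph, that is, the vertices of its graph associahedron. The problem is \#P-complete, already on split graphs and on planar bipartite graphs of maximum degree 3. We also find all the rational points at which the basic invariant of the tubes of a graph, and the $f$-polynomial of its associahedron, are hard to evaluate. Finally, we settle the problem on every minor-closed class, and we show that for some $\rho>1$ it is NP-hard to approximate the count within a factor $\rho^n$ on graphs with $n$ vertices.
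\end{abstract}

\section{Introduction}

An elimination tree records one way of taking a connected graph apart: remove a vertex, then treat each remaining component in the same way. These trees underlie the notion of tree-depth, and they are the vertices of the graph associahedron of Carr and Devadoss \cite{CD}. Their number $e(G)$ is $n!$ for the complete graph and a Catalan number for the path; it is the $G$-Catalan number of Postnikov \cite{Pos}. Cardinal, Merino and M\"utze \cite{CMM} generate the elimination trees of a chordal graph efficiently, and they list the study of $e(G)$ among their open questions. It is NP-hard to find an elimination tree of least height \cite{rank}, or a shortest path in a graph associahedron \cite{Ito}. To our knowledge the complexity of computing $e(G)$ has remained open, for general graphs as well as for chordal graphs.

For acyclic orientations the same question was answered by Linial \cite{Lin}. By Stanley's reciprocity theorem \cite{stan} their number is, up to sign, a value of the chromatic polynomial, and joining a graph to a clique shifts the variable of this polynomial. Aval, Karaboghossian and Tanasa \cite{AKT} extended Stanley's theorem to hypergraphs. They count the colorings in which each edge has a single vertex of largest color by first fixing the order of these vertices. This gives a combination of nested power sums, which they evaluate at negative integers. For the hypergraph of connected sets of $G$ one obtains a polynomial $\chi_G$ with $|\chi_G(-1)|=e(G)$. Linial's shift is not available for this polynomial (Example \ref{p3}).

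We replace the shift by two steps. First, we extend colorings to a larger clique, and find that the values of $\chi$ at any one point outside $\N$ determine the number of connected orderings of a graph. Second, the leading coefficients of the nested power sums allow us to put weights on these orderings, and large weights single out the solutions of a hard problem. We obtain that $e(G)$ is \#P-complete on split graphs, hence on chordal graphs, together with dichotomies for $\chi_G$ and for the $f$-polynomial (Theorem \ref{main}). We then prove hardness on planar bipartite graphs of maximum degree 3 (Theorem \ref{planar}), classify the minor-closed classes (Corollary \ref{minor}), and rule out approximation within an exponential factor (Theorem \ref{approx}).

\section{Definitions and reminders}
\subsection{Elimination forests, tubings and colorings}

Graphs are finite and simple. Unless stated otherwise, $G$ has vertex set $V$ and $n=|V|$. We write $\N=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$, and we set $0^0=1$. A graph is \textit{split} if its vertices can be partitioned into a clique and an independent set.

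\begin{definition}
An \textit{elimination tree} of a connected graph $G$ consists of a root $v\in V$ to which is attached an elimination tree of each component of $G-v$. An \textit{elimination forest} of a graph consists of an elimination tree of each component. We denote their number by $e(G)$.

A \textit{tube} is a nonempty set of vertices which induces a connected subgraph. A \textit{tubing} is a set $\T$ of tubes which contains the components of $G$, and in which any two tubes are either nested, or disjoint with no edge between them.
\end{definition}

The nonempty faces of the graph associahedron of $G$ correspond to the tubings, and the face of $\T$ has dimension $n-|\T|$ (see \cite{CD} and Section 7 of \cite{Pos}). Its $f$-polynomial is therefore
$$f_G(q)=\sum_{\T}q^{n-|\T|}.$$
Sending an elimination forest to the vertex sets of its subtrees is a bijection onto the tubings with $n$ tubes, so that $e(G)=f_G(0)$.

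A \textit{coloring} is any map $c$ from $V$ to the positive integers. We denote by $C_c(v)$ the component of $v$ in the subgraph induced by $\{u\,|\,c(u)\leq c(v)\}$, and we set $\T(c)=\{C_c(v)\,|\,v\in V\}$. The next lemma is standard, and we prove it because we use it throughout.

\begin{lemma}
\label{fiber}
The set $\T(c)$ is a tubing. For every tubing $\T$, the map $c\mapsto(\tau\mapsto\max_\tau c)$ is a bijection from the colorings $c:V\to[k]$ with $\T(c)=\T$ to the strictly increasing maps $(\T,\subseteq)\to[k]$.
\end{lemma}

\begin{proof}
If $c(u)\leq c(v)$ and $C_c(u)$ meets $C_c(v)$ or is joined to it by an edge, then $C_c(u)\subseteq C_c(v)$. A component of $G$ equals $C_c(v)$ for any of its vertices $v$ of largest color. Hence $\T(c)$ is a tubing. The largest color in $C_c(v)$ is $c(v)$, and $C_c(u)\subsetneq C_c(v)$ forces $c(u)<c(v)$. Moreover $C_c(v)$ is the smallest tube of $\T(c)$ containing $v$. So the map is well defined and injective.

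Let now $g:\T\to[k]$ be strictly increasing. Let $\tau(v)$ be the smallest tube of $\T$ containing $v$, and set $c(v)=g(\tau(v))$. The vertices of $\tau(v)$ have color at most $c(v)$. If $u\notin\tau(v)$ has a neighbor in $\tau(v)$, then $\tau(v)\subsetneq\tau(u)$ and $c(u)>c(v)$. Hence $C_c(v)=\tau(v)$. Finally, every tube of $\T$ is of the form $\tau(v)$. Otherwise it would be the union of its maximal proper sub-tubes in $\T$, which are disjoint and not joined by any edge, and it would not be connected.
\end{proof}

\begin{definition}
For $k$ a positive integer we set
$$\chi_G(k,q)=\sum_{c:V\to[k]}q^{n-|\T(c)|},\qquad \chi_G(k)=\chi_G(k,0).$$
\end{definition}

We have $|\T(c)|=n$ if and only if every tube of $G$ has a single vertex of largest color. Thus $\chi_G(k)$ is the \textit{basic invariant} of the hypergraph of tubes of $G$ (Subsection 4.5 of \cite{AKT}). The colorings it counts are also known as vertex rankings.

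\begin{theorem}[Reciprocity; \cite{AKT} for $q=0$, \cite{GPS} in general, see also \cite{AA,BJR}]
\label{recip}
The function $\chi_G(k,q)$ is a polynomial, and $(-1)^n\chi_G(-1,-q)=f_G(q)$. In particular $(-1)^n\chi_G(-1)=e(G)$.
\end{theorem}

\begin{proof}
Let $\Omega_\T$ be the strict order polynomial of $(\T,\subseteq)$. Lemma \ref{fiber} gives
\begin{equation}
\label{expand}
\chi_G(x,q)=\sum_\T q^{n-|\T|}\,\Omega_\T(x),
\end{equation}
and $\Omega_\T(-1)=(-1)^{|\T|}$ by the reciprocity of order polynomials (Section 3.15 of \cite{EC}).
\end{proof}

\begin{example}
\label{p3}
For the path $P_3$ on three vertices, $\chi_{P_3}(x)=x(x-1)(x-\frac32)$ and $e(P_3)=5$. This path is the join of a vertex with two isolated vertices, whose invariant is $x^2$. The shift formula for chromatic polynomials would give $x(x-1)^2$ instead.
\end{example}

\subsection{Nested power sums}

For $p_1,\dots,p_m\in\N$, consider the sum
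$$F_{p_1,\dots,p_m}(k)=\sum_{0\leq k_1<\dots<k_m\leq k-1}k_1^{p_1}\cdots k_m^{p_m}$$
of Section 3 of \cite{AKT}, and set $d_i=p_1+\dots+p_i+i$. This sum is a polynomial in $k$ of degree $d_m$ with leading coefficient $1/(d_1\cdots d_m)$. All its coefficients are computed in \cite{AKT} for positive exponents. The leading one follows for all exponents by induction on $m$, since $\sum_{j<k}j^{d-1}$ is a polynomial with leading term $k^d/d$.

The following consequence is also a case of the hook length formula for trees.

\begin{lemma}
\label{satellite}
Let $w_1,\dots,w_m$ be positive integers with sum $W$. Take elements $v_1,\dots,v_m$ and, for each $j$, a further $w_j-1$ elements called the \textit{satellites} of $v_j$. The number of orderings of these $W$ elements in which $v_1,\dots,v_m$ appear in this order, and each $v_j$ precedes its satellites, is
$$W!\,\prod_{j=1}^m\frac{1}{w_j+\dots+w_m}.$$
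\end{lemma}

\begin{proof}
Let $M$ be this number. We count the maps $c$ to $[k]$ such that $c(v_1)<\dots<c(v_m)$ and every satellite of $v_j$ has a color larger than $c(v_j)$. Once the $v_j$ are colored, each satellite of $v_j$ has $k-c(v_j)$ choices. So there are $F_{w_m-1,\dots,w_1-1}(k)$ such maps. Among them $M\binom{k}{W}$ are injective and $O(k^{W-1})$ are not. Comparing leading coefficients gives the result.
\end{proof}

\subsection{Some hard problems}

Hardness is always meant under polynomial-time Turing reductions. We rely on the following results.

\begin{theorem}
\label{known}
\leavevmode
\begin{enumerate}
\item Counting the perfect matchings of a graph is \#P-complete \cite{Val}.
\item Counting the vertex covers of a planar graph of maximum degree 3 is \#P-complete \cite{XZZ}.
\item Given a planar graph of maximum degree at most 4, one can find in polynomial time a drawing without crossings in which the vertices lie on a line and each edge lies entirely above or entirely below this line \cite{BGR}.
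\item There is an $\varepsilon>0$ such that it is NP-hard to estimate, with additive error at most $\varepsilon m$, the least size of a vertex cover of a cubic graph with $m$ vertices \cite{AK,CC}.
\end{enumerate}
\end{theorem}

\section{Complexity of the basic invariant}

Our aim in this section is to prove that $\chi_G(x,q)$ is hard to evaluate, and to transfer this to $e(G)$ by reciprocity. The reduction passes through the following objects.

\begin{definition}
A \textit{rooted graph} is a pair $(G,K)$ where $G$ is connected and $K$ is a nonempty clique of $G$. A \textit{search} of $(G,K)$ is an ordering $v_1,\dots,v_n$ of $V$ in which every vertex outside $K$ has an earlier neighbor. We denote by $s(G,K)$ the number of searches.

The \textit{depth} of a tubing of $G$ is the number of its tubes which meet $K$.
\end{definition}

Since $K$ is a clique, an ordering is a search if and only if it starts in $K$ and all its initial segments are tubes. For the same reason, the tubes of a tubing which meet $K$ form a chain. Hence the searches correspond to the tubings of depth $n$, and each of these is a chain of $n$ tubes.

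We first describe what happens when a vertex is added on $K$. For elimination trees this is the insertion of a simplicial vertex used in \cite{CMM}.

\begin{lemma}
\label{insert}
Let $(G,K)$ be a rooted graph, and let $G'$ be obtained by adding a vertex $z$ with neighborhood $K$. Let $c$ be a coloring of $G$. Let $\tau_1\subsetneq\dots\subsetneq\tau_\ell$ be the tubes of $\T(c)$ which meet $K$, let $\kappa_1<\dots<\kappa_\ell$ be their largest colors, and set $\tau_0=\emptyset$. Extend $c$ to a coloring $c'$ of $G'$ by $c'(z)=\kappa$, and let $i$ be the number of indices $j$ with $\kappa_j\leq\kappa$. Then
$$\T(c')=\{\tau\in\T(c)\,|\,\tau\cap K=\emptyset\}\cup\{\tau_j\,|\,\kappa_j<\kappa\}\cup\{\tau_j\cup\{z\}\,|\,i\leq j\leq\ell\}.$$
In particular $\ell-i+1$ tubes of $\T(c')$ contain $z$, and:
\begin{itemize}
\item if $\kappa\in\{\kappa_1,\dots,\kappa_\ell\}$, then $|\T(c')|=|\T(c)|$ and $\ell$ tubes meet $K\cup\{z\}$,
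\item otherwise $|\T(c')|=|\T(c)|+1$ and $\ell+1$ tubes meet $K\cup\{z\}$.
\end{itemize}
\end{lemma}

\begin{proof}
In an induced subgraph of $G$ at most one component meets $K$. Adding $z$ enlarges this component if it exists, and leaves the others unchanged. So for $v\in V$ we have $C_{c'}(v)=C_c(v)\cup\{z\}$ if $C_c(v)$ meets $K$ and $c(v)\geq\kappa$, and $C_{c'}(v)=C_c(v)$ otherwise.

Furthermore $C_{c'}(z)=D\cup\{z\}$, where $D$ is the component meeting $K$ of the subgraph of $G$ induced by the colors at most $\kappa$, or $D=\emptyset$ if there is none. The set $D$ contains $\tau_i$. If it is nonempty, it equals $C_c(v)$ for any of its vertices $v$ of largest color, so it is one of $\tau_1,\dots,\tau_i$. Hence $D=\tau_i$, and the formula follows.
\end{proof}

\begin{proposition}
\label{clique}
Fix rational numbers $x\notin\N$ and $q\neq1$. For a rooted graph $(G,K)$, let $G_N$ be obtained by adding $N$ vertices adjacent to each other and to all of $K$. Then $s(G,K)$ can be computed in polynomial time from the numbers $\chi_{G_N}(x,q)$, $0\leq N<n$.
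\end{proposition}

\begin{proof}
Let $b_\ell(x)$ be the part of the sum \eqref{expand} which comes from the tubings of depth $\ell$. Define polynomials by $g_0=1$ and
$$g_{N+1}(\ell)=(x-\ell)\,g_N(\ell+1)+q\,\ell\,g_N(\ell).$$
Suppose for a moment that $x$ is a positive integer, and let $c:V\to[x]$ be such that $\T(c)$ has depth $\ell$. We color the new vertices one at a time, and add each of them to the clique. By Lemma \ref{insert}, $x-\ell$ colors for the first one raise the depth by 1 and leave the exponent of $q$ unchanged. The other $\ell$ colors keep the depth and raise the exponent by 1. By induction on $N$,
$$\chi_{G_N}(x,q)=\sum_{\ell=1}^n b_\ell(x)\,g_N(\ell).$$
Both sides are polynomials in $x$, so the identity also holds for our fixed $x$.

As a polynomial in $\ell$, $g_N$ has degree $N$ and leading coefficient $(q-1)^N\neq0$. The matrix $(g_N(\ell))$, with $0\leq N<n$ and $1\leq\ell\leq n$, is therefore invertible, and we can solve for $b_n(x)$. Finally $b_n(x)=s(G,K)\binom{x}{n}$, and $\binom xn\neq0$ because $x\notin\N$.
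\end{proof}

\begin{example}
Root $P_3$ at its middle vertex. It has one elimination tree of depth 1, two of depth 2 and two of depth 3. For $x=-1$ and $q=0$ we have $g_1(\ell)=-(\ell+1)$. So the star $G_1=K_{1,3}$ has $1\cdot2+2\cdot3+2\cdot4=16$ elimination trees.
\end{example}

We now put weights on the searches. For a positive function $w$ on $V$, let
$$S(G,K;w)=\sum_{(v_1,\dots,v_n)}\ \prod_{j=1}^n\frac{1}{w(v_j)+\dots+w(v_n)},$$
where the sum runs over the searches of $(G,K)$. We need two lemmas. The first realizes integer weights by unweighted graphs, and the second recovers the dependence on the weights. Vertices are duplicated for a similar purpose by Brightwell and Winkler \cite{BW}, and we refer to \cite{Vad} for interpolation methods.

\begin{lemma}
\label{weights}
Let $(G,K)$ be a rooted graph, and let $w$ take positive integer values, with sum $W$.
\begin{enumerate}
\item Let $G'$ be obtained by attaching to each vertex $v$ a pendant path with $w(v)-1$ new vertices. Then $s(G',K)=W!\,S(G,K;w)/\prod_v(w(v)-1)!$.
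\item Suppose that $V\setminus K$ is independent and that $w=1$ on $K$. Let $G''$ be obtained by replacing each $v\notin K$ with $w(v)$ non-adjacent vertices having the same neighbors as $v$. Then $s(G'',K)=W!\,S(G,K;w)\prod_vw(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The initial segments of a search of $G'$ are connected and meet $K$. So the path attached to $v$ is visited after $v$, and from $v$ outwards. The searches of $G'$ are thus the orderings with this property which induce a search on $V$. We apply Lemma \ref{satellite} to each search of $G$, with the vertices of the paths as satellites. Only one of the $(w(v)-1)!$ relative orders of the satellites of $v$ is allowed, which gives the first formula.

For $G''$, we choose for each $v\notin K$ the copy which comes first. We identify it with $v$ and take the other copies as its satellites. An ordering is then a search of $G''$ if and only if it induces a search on $V$, and Lemma \ref{satellite} gives the second formula.
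\end{proof}

\begin{lemma}
\label{interp}
Let $A$ and $B$ be disjoint subsets of $V$. Let $S(a,b)$ be the value of $S(G,K;w)$ when $w=a$ on $A$, $w=b$ on $B$, and $w=1$ elsewhere. The rational function $S(a,b)$ can be computed in polynomial time from its values at the integers $1\leq a,b\leq(n+1)^3$.
\end{lemma}

\begin{proof}
Let $Q(a,b)$ be the product of the forms $ia+jb+k$ over all nonzero triples $(i,j,k)\in\{0,\dots,n\}^3$. The $n$ denominators in a term of $S$ come from distinct triples, since the sums $i+j+k$ are distinct. Hence $QS$ is a polynomial of degree less than $(n+1)^3$, and Lagrange interpolation recovers it.
\end{proof}

\begin{proposition}
\label{hard}
For all rational numbers $x\notin\N$ and $q\neq1$, computing $\chi_G(x,q)$ is \#P-hard on connected split graphs.
\end{proposition}

\begin{proof}
We count the perfect matchings of a graph $\Gamma$, which we may assume to have $2m\geq2$ vertices, none of them isolated. Let $G$ be the split graph with clique $K=E(\Gamma)$ and independent set $A=V(\Gamma)$, in which each edge of $\Gamma$ is adjacent to its two ends. Let $S(a)$ be the function of Lemma \ref{interp} for this $A$ and $B=\emptyset$. Point 2 of Lemma \ref{weights} and Proposition \ref{clique} give its values at positive integers, and all the graphs they use are connected and split. So we can compute $S(a)$ in polynomial time with an oracle for $\chi(x,q)$ on such graphs.

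Consider a search, and let $p$ be the position of its last element of $A$. Its term in $S(a)$ is of order $a^{-p}$ as $a\to\infty$. The first $p$ elements include all the vertices of $\Gamma$, and an edge at each of them. Hence $p\geq3m$, with equality if and only if the first $3m$ elements are the vertices of $\Gamma$ and the edges of a perfect matching.

Fix a perfect matching. The first $3m$ elements may come in any order in which each edge precedes its two ends. The sum over these orders of the product of the first $3m$ factors is asymptotic to $\gamma_ma^{-3m}$, where $\gamma_m>0$ depends only on $m$. The $R$ remaining edges may come in any order, and they contribute $R!\cdot\frac1{R!}=1$. Therefore
$$\lim_{a\to\infty}a^{3m}S(a)=\gamma_m\cdot\#\{\text{perfect matchings of }\Gamma\}.$$
The same computation for a union of $m$ disjoint edges gives $\gamma_m$. We conclude by point 1 of Theorem \ref{known}.
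\end{proof}

Reciprocity now gives the main result of this section.

\begin{theorem}
\label{main}
Counting elimination trees is \#P-complete, even on connected split graphs. More generally, let $x$ and $q$ be fixed rational numbers.
\begin{enumerate}
\item If $x\in\N$, then $\chi_G(x)$ can be computed in polynomial time on all graphs. Otherwise computing it is \#P-hard on connected split graphs.
\item If $q=-1$, then $f_G(q)=1$. Otherwise computing $f_G(q)$ is \#P-hard on connected split graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
Elimination trees can be recognized in polynomial time, so counting them is in \#P. All the hardness statements follow from Proposition \ref{hard} and Theorem \ref{recip}. Since $\chi_G(x,1)=x^n$, we have $f_G(-1)=1$.

It remains to treat $x=k\in\N$. The invariant $\chi_G$ is multiplicative over components. If $G$ is connected and nonempty, then $\chi_G(0)=0$, and for $k\geq1$ the color $k$ is used at most once, so that
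$$\chi_G(k)=\chi_G(k-1)+\sum_{v\in V}\chi_{G-v}(k-1).$$
This recursion has depth $k$ and runs in time $n^{O(k)}$.
\end{proof}

\begin{example}
For $q=1$, we find that it is \#P-hard to count all the faces of a graph associahedron. Its $h$-polynomial $h_G(t)=f_G(t-1)$ is \#P-hard to evaluate at every rational $t\neq0$.
\end{example}

\section{Application to other classes and to approximation}

In this section we carry Theorem \ref{main} over to sparse graphs and to approximate counting. Subsection \ref{sparse} follows the same plan as before, with a path in place of the clique. Subsection \ref{closed} gives the matching algorithm. Subsection \ref{apx} uses Lemma \ref{satellite} for estimates rather than for interpolation. Borrowed ideas are indicated at the start of each subsection.

\subsection{Planar bipartite graphs of maximum degree 3}
\label{sparse}

The drawing of a formula used below, with the positive and the negative clauses on opposite sides of a line, goes back to Lichtenstein \cite{Lic}.

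\begin{proposition}
\label{path}
Fix a rational number $q\neq-1$. For a rooted graph $(G,\{r\})$, let $G^N$ be obtained by attaching to $r$ a pendant path with $N$ new vertices. Then $s(G,\{r\})$ can be computed in polynomial time from the numbers $f_{G^N}(q)$, $0\leq N<n$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{insert} with $K=\{r\}$. The tubing $\T(c')$ depends only on $\T(c)$ and on the position of $\kappa$ relative to $\kappa_1,\dots,\kappa_\ell$. It determines $\T(c)$, by deleting $z$ from all tubes. There are $2\ell+1$ positions, and all of them occur if $c$ takes even values. By Lemma \ref{fiber} every tubing comes from a coloring. So the tubings of $G'$, rooted at $\{z\}$, are obtained once each as follows. A tubing of $G$ of depth $\ell$ gives one tubing of the same dimension for each depth $1,\dots,\ell+1$, and one tubing of dimension one higher for each depth $1,\dots,\ell$.

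Let $f_\ell$ be the contribution to $f_G(q)$ of the tubings of depth $\ell$. By induction on $N$ we get $f_{G^N}(q)=\sum_{\ell=1}^nf_\ell\,u_N(\ell)$, where $u_0=1$ and
$$u_{N+1}(\ell)=\sum_{j=1}^{\ell+1}u_N(j)+q\sum_{j=1}^{\ell}u_N(j).$$
The polynomial $u_N$ has degree $N$ and leading coefficient $(1+q)^N/N!\neq0$. As in Proposition \ref{clique} we can solve for $f_n=s(G,\{r\})$.
\end{proof}

\begin{example}
If $G$ is a single vertex, then $G^2=P_3$, and $u_2(1)=5+5q+q^2$ is the $f$-polynomial of a pentagon.
\end{example}

\begin{theorem}
\label{planar}
For every rational $q\neq-1$, computing $f_G(q)$ is \#P-hard on connected planar bipartite graphs of maximum degree 3. In particular, counting elimination trees is \#P-complete on these graphs.
\end{theorem}

\begin{proof}
We count the vertex covers of a planar graph $\Gamma$ of maximum degree 3. Draw $\Gamma$ as in point 3 of Theorem \ref{known}, with vertices $1,\dots,m$ from left to right. Let $t_i$ be the number of upper edges at $i$.

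\textit{The formula.} Let $\phi$ have variables $y_1,\dots,y_{2m}$ and the following clauses:
\begin{itemize}
\item for each $i\in[m]$, two copies of $y_{2i-1}\vee y_{2i}$ and $t_i+1$ copies of $\bar y_{2i-1}\vee\bar y_{2i}$,
\item $y_{2i-1}\vee y_{2j-1}$ for each upper edge $ij$, and $\bar y_{2i}\vee\bar y_{2j}$ for each lower edge $ij$.
\end{itemize}
The first clauses say that $\bar y_{2i}=y_{2i-1}$. So the satisfying assignments correspond to the vertex covers of $\Gamma$. The literals $y_{2i-1}$ and $\bar y_{2i-1}$ occur $t_i+2$ and $t_i+1$ times, while $y_{2i}$ and $\bar y_{2i}$ occur $2$ and $\deg(i)+1$ times. Let $\sigma_h$ be the larger of the numbers of occurrences of $y_h$ and $\bar y_h$. Both numbers are at least $\sigma_h-2$.

\textit{The graph.} For each $h\in[2m]$, join two vertices $l_h$ and $r_h$ by two paths with $\sigma_h$ inner vertices each. The inner vertices of the upper path form the \textit{side} of $y_h$, and those of the lower path form the side of $\bar y_h$. Add the edges $r_hl_{h+1}$ for $h<2m$. We call the resulting bipartite graph the \textit{frame}.

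Give each occurrence of a literal its own vertex on the side of this literal, called a \textit{port}. By the bound above, we can do so in such a way that every vertex of a side is a port, except possibly the first and the last. For each clause $C$, join its two ports by a new path with $L_C$ inner vertices. These inner vertices form the \textit{link} of $C$. Call the resulting graph $G$.

A clause involves either two consecutive variables or the ends of an edge of $\Gamma$. So the positive clauses can be drawn as non-crossing arcs above the frame, and the negative clauses below it. We order the ports on each side as the arcs arrive there, from left to right, and $G$ is then planar. Let $\lambda$ be the least odd integer larger than the number of vertices of the frame. The numbers $\lambda+1$ and $2\lambda+1$ have different parities, so we can choose each $L_C$ among them in such a way that $G$ is bipartite.

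Root $G$ at $\{l_1\}$. Give the weight $a$ to $r_{2m}$, the weight $b$ to the vertices of the links, and the weight 1 to the others. The graph $G$ has maximum degree 3. The vertices of weight $a$ or $b$ have degree 2, and so has $l_1$. Hence point 1 of Lemma \ref{weights}, followed by Proposition \ref{path}, only uses connected planar bipartite graphs of maximum degree 3. With an oracle for $f(q)$ on these graphs, Lemma \ref{interp} gives the rational function $S(a,b)$ in polynomial time.

\textit{The limit in $a$.} Let $p=\sum_h(\sigma_h+2)$. A link has more vertices than the frame. So the shortest paths from $l_1$ to $r_{2m}$ have $p$ vertices, and they are obtained by choosing one side for each variable. We identify them with the assignments, the chosen sides being the true literals. In a search, $r_{2m}$ has position at least $p$, with equality if and only if the search begins by following such a path. Therefore
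$$\lim_{a\to\infty}a^pS(a,b)=\sum_\alpha S_\alpha(b).$$
Here $\alpha$ runs over the assignments, and $S_\alpha(b)$ is the sum of the products of the factors of index $j>p$, over the searches which begin with the path of $\alpha$.

\textit{The limit in $b$.} After this path there remain the $L=\sum_CL_C$ vertices of the links and the $R=\sum_h\sigma_h$ vertices of the false sides. A term of $S_\alpha(b)$ is $O(b^{-L-1})$ unless all the links come before all the false sides, and in that case it is asymptotic to $b^{-L}/(L!\,R!)$. Let us count these searches.

The link of $C$ has no admissible order if both literals of $C$ are false. It has one if exactly one literal is true. It has $2^{L_C-1}$ if both are true, since each step takes one of the two ends of what remains. The links can be interleaved in $L!/\prod_CL_C!$ ways. Every vertex of a false side is adjacent to a link or to some $l_h$ or $r_h$, so all $R!$ orders of these vertices are allowed. Hence
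$$\Big(\prod_CL_C!\Big)\lim_{b\to\infty}b^L\lim_{a\to\infty}a^pS(a,b)=\sum_{\alpha\text{ satisfies }\phi}\ \prod_{\substack{C\text{ has two}\\ \text{true literals}}}2^{L_C-1}.$$
Every exponent $L_C-1$ is a multiple of $\lambda$. So the right-hand side is congruent modulo $2^\lambda-1$ to the number of vertex covers of $\Gamma$. This number is at most $2^m<2^\lambda-1$, so we can recover it. We conclude by point 2 of Theorem \ref{known}.
\end{proof}

\subsection{Minor-closed classes}
\label{closed}

Bodlaender et al.\ \cite{rank} showed that an optimal vertex ranking can be found in polynomial time on graphs of bounded treewidth. We show that elimination forests can also be counted on these graphs.

For an injective coloring $c$, let $T_G(c)$ be the elimination forest with tubing $\T(c)$. It is obtained by always removing the vertex of largest color. We view a rooted forest as a digraph, with an arc from each vertex to its parent. By Lemma \ref{fiber}, an elimination forest $T$ equals $T_G(c)$ if and only if $c$ increases along the arcs of $T$.

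For a digraph $D$, we define $T_D(c)$ from the underlying graph. We denote by $\E(D)$ the set of forests $T_D(c)$, where $c$ is injective and increases along the arcs of $D$.

\begin{lemma}
\label{glue}
If $G=G_1\cup G_2$, the set of elimination forests of $G$ is the disjoint union of the sets $\E(T_1\cup T_2)$, where $T_i$ runs over the elimination forests of $G_i$.
\end{lemma}

\begin{proof}
An injective coloring $c$ increases along the arcs of $T_1\cup T_2$ if and only if $T_i=T_{G_i}(c)$ for $i=1,2$. Suppose that this holds. For every $\kappa$, the vertices of color at most $\kappa$ form the same components in $G_i$ as in $T_i$, namely the maximal subtrees whose root has color at most $\kappa$. So they form the same components in $G$ as in $T_1\cup T_2$, and $T_G(c)=T_{T_1\cup T_2}(c)$.

It remains to see that $T_G(c)$ determines $T_1$ and $T_2$. The forest $T_i$ is determined by the vertex of largest color in each tube of $G_i$. Such a tube is a tube of $G$, and this vertex is the one which is an ancestor of all the others in $T_G(c)$.
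\end{proof}

\begin{proposition}
\label{tw}
For every fixed $k$, $e(G)$ can be computed in polynomial time on graphs of treewidth less than $k$.
\end{proposition}

\begin{proof}
We consider pairs $(H,X)$, where $X$ is a set of at most $k$ vertices of the graph $H$. A tree decomposition, which can be found in linear time \cite{Bod}, builds $G$ from pairs with $X=V(H)$ by $O(n)$ operations
$$(H_1,X_1),(H_2,X_2)\mapsto(H_1\cup H_2,X),$$
where $V(H_1)\cap V(H_2)\subseteq X_1\cap X_2$ and $X\subseteq X_1\cup X_2$.

The \textit{$X$-shape} of a rooted forest is the sub-forest formed by its vertices in $X$ and their ancestors, up to isomorphisms which fix the vertices of $X$. A shape has at most $k$ leaves, so there are $n^{O(k)}$ shapes. For each pair $(H,X)$ we compute the number of elimination forests of each $X$-shape. This is immediate for the initial pairs. For an operation, by Lemma \ref{glue}, it is enough to count the forests of each $X$-shape in $\E(T_1\cup T_2)$ from the $X_i$-shapes of the $T_i$.

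Suppose that a vertex $u\notin X$ of a digraph $D$ has no incoming arc and at most one outgoing arc. In every forest of $\E(D)$, $u$ is then a leaf attached to its out-neighbor, or is isolated if it has none. Deleting $u$ is a bijection from $\E(D)$ to $\E(D-u)$ which preserves $X$-shapes. The vertices of $T_i$ outside its $X_i$-shape do not belong to the other forest, so they can all be deleted in this way, starting from the leaves. We may thus replace $T_1\cup T_2$ by the union $D$ of the two shapes.

If $D$ has a directed cycle, then $\E(D)$ is empty. Otherwise, call \textit{down-set} a set of vertices of $D$ closed under taking in-neighbors. The vertices of $D$ are covered by at most $2k$ directed paths, so there are at most $(n+1)^{2k}$ down-sets. We count the forests of $\E(D[J])$ by shape for all down-sets $J$, in order of size. If $D[J]$ is not connected, its components are down-sets, and a forest is chosen independently on each of them. If $D[J]$ is connected, a forest consists of a sink $v$ of $D[J]$, taken as root, and of any forest of $\E(D[J\setminus\{v\}])$. In both cases the shape is determined by the shapes of the parts and by $v$. So each step takes polynomial time.
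\end{proof}

Graphs of maximum degree 2 have treewidth at most 2, so the degree bound in Theorem \ref{planar} is sharp for $e(G)$.

\begin{corollary}
\label{minor}
Let $\mathcal C$ be a minor-closed class of graphs. If $\mathcal C$ contains all planar graphs, then computing $e(G)$ is \#P-complete on $\mathcal C$. Otherwise it can be done in polynomial time on $\mathcal C$.
\end{corollary}

\begin{proof}
The first case is Theorem \ref{planar}. The graphs which exclude a fixed planar minor have bounded treewidth \cite{RS}, so the second case is Proposition \ref{tw}.
\end{proof}

\subsection{Approximate counting}
\label{apx}

The passage from sampling to counting at the end of this subsection is that of Jerrum, Valiant and Vazirani \cite{JVV}.

Let $G$ be a connected split graph, with nonempty clique $K$ and independent set $I$. Every ordering which lists $K$ first is a search, so $n!/2^n\leq|K|!\,|I|!\leq e(G)\leq n!$. Thus $n!/2^{n/2}$ approximates $e(G)$ within a factor $2^{n/2}$. The next theorem shows that only the base of this exponential can be improved.

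\begin{theorem}
\label{approx}
There is a constant $\rho>1$ such that it is NP-hard to approximate $e(G)$ within a factor $\rho^n$ on connected split graphs.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a cubic graph with $m$ vertices, and let $\beta\geq m/2$ be the least size of a vertex cover. Fix an integer $t\geq2$. Let $G$ have the clique $K=V(\Gamma)$, and an independent set $I$ made of $t$ copies of each edge of $\Gamma$, each adjacent to its two ends. Then $n=m+3tm/2\leq5tm/2$. We claim that
\begin{equation}
\label{bounds}
14^{-m}\leq\frac{t^\beta\,e(G)}{n!}\leq8t\,2^m.
\end{equation}

Every ordering which starts with a fixed vertex cover of size $\beta$ is a search. Hence $e(G)\geq n!/\binom n\beta$, and $\binom n\beta\leq(2.8\,n/\beta)^\beta\leq(14t)^\beta$. This gives the lower bound.

In an elimination tree of $G$, the vertices of $K$ and their ancestors form a path. Write its vertex set as $K\cup A$ with $A\subseteq I$. Read from the bottom up, this path is a search of $(G[K\cup A],K)$, because a vertex of $A$ has a neighbor among its descendants. Each vertex of $I\setminus A$ is a leaf attached to its lowest neighbor. The tree is thus determined by $A$ and by the search, so that
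$$e(G)\leq\sum_{A\subseteq I}s(G[K\cup A],K).$$

Fix $A$, and set $i=|I\setminus A|$ and $\beta'=\max(0,\beta-\lceil i/t\rceil)$. Fix also an ordering $v_1,\dots,v_m$ of $K$, and view each vertex of $A$ as a satellite of its first neighbor. By Lemma \ref{satellite}, this ordering is induced by $(n-i)!/(D_1\cdots D_m)$ searches. Here $D_j$ is $m-j+1$ plus the number of vertices of $A$ with both neighbors in $\{v_j,\dots,v_m\}$.

The vertices $v_1,\dots,v_{j-1}$, together with one end of each edge inside $\{v_j,\dots,v_m\}$, form a vertex cover. So there are at least $\beta-j+1$ such edges. Hence $D_j\geq t(\beta-j+1)-i\geq t(\beta'-j+1)$ for $j\leq\beta'$. Using $D_j\geq m-j+1$ for the other $j$, we get $D_1\cdots D_m\geq t^{\beta'}\beta'!\,(m-\beta')!$. We sum over the $m!$ orderings and use $t^{1/t}\leq2$:
$$s(G[K\cup A],K)\leq(n-i)!\,2^m\,t^{-\beta'}\leq(n-i)!\,2^{m+i}\,t^{1-\beta}.$$
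There are at most $\binom ni$ sets $A$ for each $i$. So $e(G)\leq n!\,2^mt^{1-\beta}\sum_{i\geq0}2^i/i!$, and the last sum is less than 8. This proves \eqref{bounds}.

Take $\varepsilon$ from point 4 of Theorem \ref{known}, choose $t$ with $\log_t28\leq\varepsilon/2$, and set $\rho=2^{2/(5t)}$. Then $\rho^n\leq2^m$. If $\hat e$ approximates $e(G)$ within a factor $\rho^n$, then \eqref{bounds} gives
$$\left|\log_t(n!/\hat e)-\beta\right|\leq1+m\log_t28,$$
which is at most $\varepsilon m$ when $m\geq2/\varepsilon$. The smaller graphs can be treated directly, so the theorem follows.
\end{proof}

\begin{corollary}
Suppose that $\mathrm{NP}\neq\mathrm{RP}$. Then $e(G)$ has no fully polynomial randomized approximation scheme on split graphs. Nor can one sample an elimination tree of a connected split graph, within total variation distance $\delta$ of the uniform law, in time polynomial in $n$ and $1/\delta$.
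\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{approx}. The root of a uniform elimination tree of a connected graph is $v$ with probability $e(G-v)/e(G)$, and this is at least $1/n$ for some $v$. With a sampler we could find, with high probability, a vertex for which this ratio is at least $1/(2n)$, and estimate the ratio with any inverse polynomial relative error. The components of $G-v$ are split. Repeating the step on them and multiplying the estimates would give an approximation scheme.
\end{proof}

\bigskip
\noindent{\bf Concluding remarks}

Some cases are not covered here. Theorem \ref{approx} uses a large clique, and we do not know whether $e(G)$ can be approximated efficiently on planar graphs or on graphs of bounded degree. Among chordal graphs, our reductions do not reach interval graphs. Finally, the exponent in Proposition \ref{tw} grows with the treewidth, and it would be interesting to know whether this is necessary.

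\end{document}
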